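\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sJ}{\mathsf{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title[Existence and Non-Uniqueness for Periodic gDNLS]{Existence and Non-Uniqueness below the Energy Space for Periodic Derivative Nonlinear Schr\"odinger Equations with General Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger equation on the circle with nonlinearity $|u|^{2\sigma}u_x$. For every real $\sigma\geq1$, we prove that local solutions exist for data in $H^s$, for any $s>1/2$. For every $\sigma>1$ and $1/2<s<2/3$, we prove that solutions in $C([0,T];H^s)$ need not be unique, even for small data and even among limits of $H^2$ solutions. In particular, the well-posedness of the cubic equation for $s\geq1/2$ does not extend to any higher power.
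\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized derivative nonlinear Schr\"odinger equation
\begin{equation}\label{gdnls}
 iu_t+i|u|^{2\sigma}u_x+u_{xx}=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $\sigma\geq1$ is real.

The cubic case $\sigma=1$ is locally well-posed in $H^s(\T)$ for $s\geq1/2$. This is due to Herr \cite{Herr}, who adapted the gauge transformation of Hayashi and Ozawa \cite{HO92} to the circle. On the line, higher powers behave just as well: for $\sigma>1$, see Hayashi and Ozawa \cite{HO16} for well-posedness in $H^1(\R)$ and Santos \cite{Santos} for the local theory in $H^{1/2}(\R)$.

Less is known for $\sigma>1$ on the circle. Ambrose and Simpson \cite{AS} proved that data in $H^1$ have local solutions in $L^\infty(0,T;H^1)$, continuous in $H^s$ for $s<1$, and that data in $H^2$ have unique solutions in $C([0,T];H^2)$. Hayashi, Ozawa and Visciglia \cite{HOV} showed that an $H^2$ solution persists as long as its $H^1$ norm stays bounded. We know of no published result for $\sigma>1$ below $H^1(\T)$.

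For $1/2<s<1$ and $u\in H^s$, the nonlinearity belongs to $H^{s-1}$. We may therefore speak of mild solutions, that is, solutions of
\begin{equation}\label{mild}
 u(t)=e^{it\partial_x^2}u_0-\int_0^te^{i(t-t')\partial_x^2}\big(|u|^{2\sigma}u_x\big)(t')\,dt'.
\end{equation}
Our first theorem extends the existence theorem of \cite{AS} to this whole range.

\begin{theorem}\label{existence}
Let $\sigma\geq1$, $1/2<s<1$ and $u_0\in H^s$. There are a time $T>0$, depending only on $\sigma$, $s$ and $\norm{u_0}_{H^s}$, and a mild solution $u\in C([0,T];H^s)$. If $u_0\in H^1$, then also $u\in L^\infty(0,T;H^1)$.
\end{theorem}

The proof is an energy estimate which uses the modulation argument of Molinet and Vento \cite{MV}, short-time bilinear estimates as in \cite{Schippa,MT}, and frequency envelopes as in \cite{Tao}. The new difficulty is that $|z|^{2\sigma}$ may have only two continuous derivatives, so it cannot be expanded into multilinear terms. We decompose the nonlinear function itself along a randomly shifted dyadic tree of frequency intervals.

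In view of Theorem \ref{existence} and \cite{Herr}, one might expect well-posedness for all $s>1/2$. Our second theorem shows that this is false.

\begin{theorem}\label{nonunique}
Let $\sigma>1$, $1/2<s<2/3$ and $c>0$. Every $H^s$ neighborhood of the constant $c$ contains a datum $u_0$ with two mild solutions in $C([0,1];H^s)$ which do not coincide on any interval $[0,T]$, $T>0$. Each is a limit in $C([0,1];H^s)$ of $H^2$ solutions whose data are trigonometric polynomials. In particular, the $H^2$ solution map has no continuous extension to any $H^s$ neighborhood of the origin.
\end{theorem}

The mechanism is as follows. Near a nonzero constant, two modes with frequencies close to $N$ and $-N$ resonate with two modes of frequency about $N^2$. The coupling has size $\sigma(\sigma-1)N^2$. If one mode of each pair carries a unit amount of $H^s$ norm, the other two grow at the rate $N^2N^{-s}N^{-2s}=N^{2-3s}$. We link infinitely many of these instabilities, so that the saturation of each one triggers the next lower one. A perturbation then arrives from infinite frequency and breaks a symmetry of the data. Non-uniqueness through an inverse cascade from lacunary data was obtained for the Navier--Stokes equations, by a different mechanism, by Coiculescu and Palasek \cite{CP}.

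Section 2 collects linear estimates. Theorem \ref{existence} is proved in Section 3, and Theorem \ref{nonunique} is proved independently in Section 4. Section 5 comments on the scope of the results.

\section{Preliminary Results}

Write $\jb n=(1+n^2)^{1/2}$ and $\cL=\partial_t-i\partial_x^2$. Solutions of $\cL f=0$ are called free waves. The spectrum of a function is the support of its spatial Fourier transform, and $e^{i(kx-\tau t)}$ has space-time frequency $(k,\tau)$. For $J\subset\Z$, $f_J$ is the projection of $f$ to the frequencies in $J$. For dyadic $L\geq1$, $f_L$ is the projection to $L\leq\jb n<2L$.

The first lemma is a standard variant of Bourgain's $L^4$ estimate \cite{Bourgain}.

\begin{lemma}\label{free}
If $f,g$ are free waves of unit $L^2$ norm and $I$ is an interval with $|I|\leq1$, then $\norm{fg}_{L^2(I\times\T)}^2\lesssim|I|^{1/2}$. If their spectra are at distance at least $D\geq1$, then $\norm{fg}_{L^2(I\times\T)}^2\lesssim|I|+D^{-1}$.
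\end{lemma}

\begin{proof}
Majorize $1_I$ by a function whose Fourier transform is $O(|I|)$ and is supported in $|\tau|\leq1/|I|$. By Cauchy--Schwarz, the left side is at most $C|I|$ times the largest number of pairs $(n,n')$ with a given sum and with $(n-n')^2$ in an interval of length $C/|I|$. This number is $O(|I|^{-1/2})$. It is $O(1+(D|I|)^{-1})$ if $|n-n'|\geq D$.
\end{proof}

\begin{cor}\label{count}
Let $\iota_i=\pm1$, $a,b\in\Z$ and $\Lambda\geq1$. The sum of $\prod_{i=1}^4|f_i(n_i)|$ over $\sum\iota_in_i=a$, $|\sum\iota_in_i^2-b|\leq\Lambda$ is $\lesssim\Lambda^{1/2}\prod\norm{f_i}_{\ell^2}$. If the supports of $f_1,f_3$ are at distance at least $D$, and likewise those of $f_2,f_4$, then $\Lambda^{1/2}$ may be replaced by $1+\Lambda/D$.
\end{cor}

\begin{proof}
Let $u_i$ be the free wave with coefficients $|f_i|$. Inserting a time cutoff with nonnegative Fourier transform bounds the sum by $C\Lambda\int_{|t|\leq1/\Lambda}\int_\T|u_1u_3||u_2u_4|$. Apply Lemma \ref{free}.
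\end{proof}

For general functions define
\[
 \norm f_I=\sup_{t\in I}\norm{f(t)}_{L^2}+\int_I\norm{\cL f}_{L^2}\,dt,\qquad
 \norm f_{(N)}=\sup_{|I|=1/N}\norm f_I .
\]
If every integer lies in at most $A$ of the sets $J$, then Duhamel's formula and Minkowski's inequality give
\begin{equation}\label{orth}
 \sum_J\norm{f_J}_I^2\lesssim A\norm f_I^2 .
\end{equation}
Duhamel's formula also shows that Lemma \ref{free} holds whenever $\norm f_I,\norm g_I\leq1$. Summing over intervals of length $1/N$, we obtain, for spectra at distance at least $D$,
\begin{equation}\label{bil}
 \norm{fg}_{L^2(I\times\T)}\lesssim(|I|N/D)^{1/2}\norm f_{(N)}\norm g_{(N)}\qquad(|I|\geq1/N,\ D\lesssim N).
\end{equation}

\begin{lemma}\label{modul}
For $\Lambda>0$ there is a linear splitting $f=f^{lo}+f^{hi}$, which does not enlarge spectra, such that $f^{lo}$ has space-time frequencies in $|\tau-k^2|\leq\Lambda$ and $\norm{f^{lo}}_{L^\infty L^2}\lesssim\norm f_{L^\infty L^2}$. If $|I|\leq T_0$ and $NT_0\geq1$, then
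\[
 \norm{f^{hi}}_{L^1(I;L^2)}+\norm{(1_If)^{hi}}_{L^1(\R;L^2)}\lesssim\Lambda^{-1}NT_0\norm f_{(N)} .
\]
\end{lemma}

\begin{proof}
Let $f^{lo}(t)=\int\Lambda\chi(\Lambda t')e^{it'\partial_x^2}f(t-t')\,dt'$, where $\chi$ is a Schwartz function with integral one and Fourier support in $[-1,1]$. The $L^2$ norm of $f(t)-e^{it'\partial_x^2}f(t-t')$ is at most the integral of $\norm{\cL f}_{L^2}$ between $t-t'$ and $t$. Integrate this in $t$ and $t'$. For $1_If$, use that $\cL(1_If)$ is an $L^2$-valued measure of mass $\lesssim NT_0\norm f_{(N)}$.
\end{proof}

\section{Existence theory in $H^s$, $s>1/2$}

Let $F(z)=|z|^{2\sigma}$, regarded as a $C^2$ function on $\R^2$.

\medskip\noindent{\bf Step 1:} Approximate solutions.

As in \cite{AS}, we truncate in frequency. With $\mathcal J$ the projection to $|n|\leq n_0$, solve
\begin{equation}\label{gal}
 \cL u=-\mathcal J\big(F(u)u_x\big),\qquad u(0)=\mathcal Ju_0 .
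\end{equation}
This finite system conserves the $L^2$ norm, so it has a global solution. Fix $T\leq1$, and redefine $u$ outside $[0,T]$ by the free evolution. Choose $0<\theta<\frac12\min(s-\frac12,1-s)$, and put
\begin{gather*}
 e_L=\sup_t\norm{u_L(t)}_{L^2},\qquad E^2=\sum_LL^{2s}e_L^2,\\
 c_L=L^{-s}\sup_{L'}\,\min(L/L',L'/L)^\theta (L')^se_{L'} .
\end{gather*}
The last formula is used for all real $L\geq1$. Then $L^{1/2+\theta}c_L$ decreases, $L^{1-\theta}c_L$ increases, and the dyadic sum $\sum L^{2s}c_L^2$ is comparable to $E^2$. Until the end of Step 3, implicit constants may depend on an upper bound for $E$, but not on $n_0$.

Every frequency projection $r$ of $u$ is bounded, and $\norm{r(\cdot+h)-r}_{L^2}\lesssim c_{1/|h|}$ for $|h|\leq1$. Hence $\norm{F(r)_L}_{L^2}\lesssim c_L$. Splitting the product into dyadic pieces gives
\[
 \norm{\cL u_L}_{L^2}\lesssim Lc_L+L^{1/2}\sum_{L'\geq L}L'c_{L'}^2\lesssim Lc_L .
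\]
Thus $\norm{r_L}_{(L)}\lesssim c_L$.

\medskip\noindent{\bf Step 2:} A trilinear estimate.

Fix a small absolute constant $\epsilon$. Given $\xi,\eta\in\Z$, set
\begin{gather*}
 N_1=\jb\xi,\quad N_2=\jb\eta,\quad D=\jb{\xi-\eta},\quad N=\max(N_1,N_2),\\
 K_i=\min(N_i,D),\quad K=\min(K_1,K_2),\quad T_0=1/\min(N_1,N_2).
\end{gather*}
Either $N_1\sim N_2\gtrsim D$, or $N_1\ll N_2\sim D$, or $N_2\ll N_1\sim D$. In each case,
\begin{equation}\label{elem}
\begin{gathered}
 (N/D)^{1/2}c_{N_i}\lesssim c_{K_i},\qquad c_{K_1}c_{K_2}\lesssim c_DK^{-1/2},\\
 Kc_{N_i}\lesssim Dc_D,\qquad N_1K_2\lesssim N_2D .
\end{gathered}
\end{equation}

\begin{lemma}\label{tri}
Let the spectra of $\phi$ and $\psi$ lie within $\epsilon^3K_1$ of $\xi$ and within $\epsilon^3K_2$ of $\eta$, respectively. If $\norm\phi_{(N_1)},\norm\psi_{(N_2)}\leq1$ and $|I|\leq T_0$, then
\[
 \Big|\int_I\int_\T F(u)\phi\bar\psi\Big|\lesssim c_DK^{-1/2}\min(T_0,K|I|).
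\]
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\norm{\phi\bar\psi}_{L^2_x}\lesssim K^{1/2}$, and hence the bound $c_DK^{1/2}|I|$. It remains to prove the bound $T_0c_DK^{-1/2}$ when $K\gg1$.

Let $z_1$ and $z_2$ be the projections of $u$ to $|n-\xi|\leq\epsilon K_1$ and $|n-\eta|\leq\epsilon K_2$. Write
\begin{equation}\label{three}
\begin{split}
 F(u)={}&[F(u)-F(u-z_1)]\\
 &+[F(u-z_1)-F(u-z_1-z_2)]+F(u-z_1-z_2).
\end{split}
\end{equation}
Denote space-time points by $p$ and $q=(q_t,q_x)$. If $r$ is $u-z_1$ or $u-z_1-z_2$, put $h(p,q)=r(p-q)-r(p)$. For $K'\in\{K_2,D\}$ and any translate $\tilde\phi$ of $\phi$, we claim that
\begin{equation}\label{hbound}
 \norm{h(\cdot,q)\tilde\phi}_{L^2(I\times\T)}\lesssim T_0^{1/2}c_{K'}\big(1+K'|q_x|+(K')^2|q_t|\big).
\end{equation}
Indeed, by \eqref{bil} each $r_L$ contributes at most $CT_0^{1/2}c_L$, unless $L\sim N_1\gg D$. In that case $K'\sim D$, and the contribution is $\lesssim T_0^{1/2}(N/D)^{1/2}c_N\lesssim T_0^{1/2}c_{K'}$. For $L\leq K'$ we also have
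\[
 r_L(p-q)-r_L(p)=\big(e^{-q_x\partial_x-iq_t\partial_x^2}-1\big)r_L(p)+O_{L^\infty}(|q_t|L^{3/2}c_L),
\]
which gains the factor $L|q_x|+L^2|q_t|$. Since $\sum_L\min(1,L/K')c_L\lesssim c_{K'}$, the claim follows. The symmetric statement holds for $\psi$ when $r=u-z_1-z_2$.

\emph{The first two terms of \eqref{three}.} They are treated symmetrically, so consider the first, with $z=z_1$ and $r=u-z_1$. Put $\Lambda=\epsilon^2N_2D$. Let $\Pi$ be a space-time multiplier whose symbol is a smooth bump, equal to one on $|k-\eta|\leq\epsilon^2K_2$, $|\tau-\eta^2|\leq\Lambda$, and supported in the doubled rectangle. Its kernel on $\R^2$ is $L^1$-normalized and decays rapidly outside $|q_x|\lesssim1/K_2$, $|q_t|\lesssim1/\Lambda$.

By Lemma \ref{modul}, $\norm{(1-\Pi)(1_I\psi)}_{L^1L^2}\lesssim T_0/D$. This part of $\psi$ contributes at most $CT_0c_{N_1}K^{1/2}/D$, which is acceptable by \eqref{elem}. We may therefore apply $\Pi$ to $[F(r+z)-F(r)]\phi$. In the convolution that defines the result at $p$, freeze $B=r(p)$ and use
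\[
 F(B+h+z)-F(B+h)=F'(B)z+Q(z)+O(|h||z|).
\]
Here $Q(z)=F(B+z)-F(B)-F'(B)z$, and $z,\phi$ are evaluated at $p-q$. In the error term, pair $h$ with $\phi$ and $z$ with $\psi$. By \eqref{hbound}, \eqref{bil} and \eqref{elem}, it contributes $O(T_0c_{K_1}c_{K_2})$.

The term $F'(B)z$ leads to $\Pi(z\phi)$ and $\Pi(\bar z\phi)$. The first vanishes unless $\eta$ is close to $2\xi$, and the second vanishes unless $N_2\ll N_1$. In both cases $D\sim N_1$ and $K\sim N_2$. If $n,n'$ are frequencies of $\phi,z$ which contribute, then
\[
 |(n\pm n')^2-(n^2\pm n'^2)|\sim N_1N_2\gg\Lambda .
\]
So $\Pi$ annihilates the product of the low-modulation parts. By Lemma \ref{modul}, the rest has $L^1(I\times\T)$ norm $\lesssim T_0c_{N_1}/N_2$. As $\norm\psi_{L^\infty}\lesssim N_2^{1/2}$, this is acceptable.

For the remaining term, write $Q(z)\phi=c_{N_1}^2G(Z)$ with $Z=(z/c_{N_1},\phi)$. Then $\norm Z_{(N_1)}\lesssim1$, $G(0)=G'(0)=0$, and $|G''(Z)|\lesssim|Z|$ uniformly in $B$. Take an interval of dyadic length $\sim K_1$ which contains the spectrum of $Z$, with its left endpoint uniformly distributed over a range of half that length. Bisect it repeatedly, and denote the halves of an interval $J$ by $J',J''$. Telescoping gives
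\[
 G(Z)=\sum_nG(Z_{\{n\}})+\sum_J\Delta_J,\qquad \Delta_J=G(Z_J)-G(Z_{J'})-G(Z_{J''}).
\]
If $J$ meets the spectrum of $Z$, choose $n_J$ in the intersection and put $X_J=\partial_t+n_J\partial_x$. With $Y_J=|Z_{J'}|+|Z_{J''}|$, the bound on $G''$ gives
\begin{gather*}
 |\Delta_J|\lesssim|Z_{J'}||Z_{J''}|Y_J,\\
 |X_J\Delta_J|\lesssim\big(|X_JZ_{J'}||Z_{J''}|+|Z_{J'}||X_JZ_{J''}|\big)Y_J .
\end{gather*}
The symbol $i(n_Jk-\tau)$ of $X_J$ has size $N_2D$ on the support of $\Pi$. Hence $\Pi=\Lambda^{-1}\Pi_JX_J$, where the kernels of the $\Pi_J$ obey the same bounds as that of $\Pi$. On the other hand, $X_J-\cL$ has the symbol $in(n_J-n)$, which is $O(N_1|J|)$ on $J$.

Fix $\ell=|J|$ and a time interval $I'$ of length $1/N_1$. Split $J'\times J''$ into rectangles, $O(1)$ for each dyadic $\ell'\leq\ell$, whose sides are at distance $\gtrsim\ell'$ from each other and lie within $\ell'$ of the midpoint of $J$. A given frequency lies within $\ell'$ of a midpoint with probability $O(\ell'/\ell)$. Thus Lemma \ref{free} and \eqref{orth} yield
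\[
 \mathbb E\sum_{|J|=\ell}\norm{\,|Z_{J'}||Z_{J''}|\,}_{L^2(I'\times\T)}\lesssim\sum_{\ell'\leq\ell}(\ell')^{-1/2}\frac{\ell'}\ell\lesssim\ell^{-1/2}.
\]
This remains true if bounded multipliers are applied to the factors. By \eqref{bil}, $\norm{Y_J\psi}_{L^2(I'\times\T)}\lesssim(N/(N_1D))^{1/2}$, also for translates. We use $X_J$ when $\ell\leq\ell_*=\Lambda/N_1$. The intervals of length $\ell$ then contribute, on $I'$ and in expectation, at most
\[
 C\min(1,\ell/\ell_*)\,\ell^{-1/2}(N/(N_1D))^{1/2}.
\]
This includes the terms containing $\cL Z_{J'}$ or $\cL Z_{J''}$: by Bernstein's inequality and \eqref{orth} they contribute $O(\ell/\Lambda)$, which is smaller. The single frequencies contribute $O(1/\Lambda)$ in the same way, because $X_{\{n\}}Z_{\{n\}}=\cL Z_{\{n\}}$.

Summing over $O(N_1T_0)$ intervals $I'$, we bound the contribution of $Q$ by
\[
 CT_0c_{K_1}c_{N_1}\sum_{\ell\lesssim K_1}\min(1,\ell/\ell_*)(N_1/\ell)^{1/2}.
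\]
The sum is $\lesssim(N_1/K_2)^{1/2}$ if $N_1\gtrsim N_2$, and it is $\lesssim(N_1/N_2)^2$ if $N_1\ll N_2$. In both cases we obtain $O(T_0c_{K_1}c_{K_2})$.

\emph{The last term of \eqref{three}.} Now let $r=u-z_1-z_2$. Let $\Pi$ be adapted to the rectangle with center $(\eta-\xi,\eta^2-\xi^2)$ and half-widths $\epsilon^2D$, $\epsilon^2ND$. Applying Lemma \ref{modul} to $1_I\phi$ and $1_I\psi$ gives
\[
 \norm{(1-\Pi)(1_I\bar\phi\psi)}_{L^1L^2}\lesssim T_0K^{1/2}/D .
\]
This function has frequencies $\sim D$, so it contributes $O(T_0c_DK^{1/2}/D)$.

In $\Pi F(r)$ we expand $F(B+h)=F(B)+F'(B)h+O(|h|^2)$. Constants are annihilated. The quadratic error contributes $O(T_0c_D^2)$ by \eqref{hbound}. There remain $\Pi r$ and $\Pi\bar r$. If $|\xi|\leq\epsilon N/10$, then $\Pi r=0$, because $z_2$ has been removed. Otherwise the support of $\Pi$ satisfies $|\tau-k^2|\sim|\xi||\xi-\eta|\gtrsim ND$, and Lemma \ref{modul} gives $\norm{\Pi r}_{L^1(I;L^2)}\lesssim T_0c_D/D$. The same holds for $\Pi\bar r$, with $\xi$ and $\eta$ exchanged. These terms contribute $O(T_0c_DK^{1/2}/D)$. Since $K\leq D$, the proof is complete.
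\end{proof}

\noindent{\bf Step 3:} Bounds independent of the truncation.

Fix a dyadic $M$. Let $\varphi\geq0$ equal one on $M\leq\jb n<2M$, be supported in $\jb n\sim M$, and have Lipschitz constant $O(1/M)$. On $[0,T]$,
\[
 \frac d{dt}\sum_n\varphi(n)|\hat u(n)|^2=-i\sum_{n,n'}\big(n\varphi(n')-n'\varphi(n)\big)\widehat{F(u)}(n'-n)\hat u(n)\overline{\hat u(n')}.
\]
Take a Whitney partition of $\Z^2$, relative to the two axes and the diagonal, into rectangles as in Lemma \ref{tri}. By symmetry we may assume $N_1\leq N_2$. Lemma \ref{tri} bounds an integral over $[0,t]\subset[0,T]$ by $CT^{1/2}c_DK^{-1/2}$. To see this, subdivide if $t\geq T_0$, and otherwise take the geometric mean of the two bounds, using $KT_0\leq1$.

If $N_1\ll N_2$, there are $O(1)$ rectangles for each pair of dyadic sizes. The symbol is a sum of two products. These rectangles contribute at most
\[
 CT^{1/2}\Big(\sum_{L\ll M}L^{1/2}c_Lc_M^2+\sum_{L\gg M}Lc_L^2M^{-1/2}c_M\Big)\lesssim T^{1/2}c_M^2 .
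\]
If $N_1\sim N_2\sim M$, write the symbol as
\[
 (n-\xi)\varphi(n')-(n'-\xi)\varphi(n)+\xi(\varphi(n')-\varphi(\xi))-\xi(\varphi(n)-\varphi(\xi)).
\]
This is a sum of four products of size $O(D)$. On each time interval of length $\sim1/M$, apply Lemma \ref{tri} with $\phi,\psi$ continued freely outside that interval. For fixed dyadic $D$ the sides of the rectangles have bounded overlap, so \eqref{orth} applies. The total is $\lesssim T^{1/2}\sum_DD^{1/2}c_Dc_M^2\lesssim T^{1/2}c_M^2$.

Let $c_L^0$ be defined as $c_L$ was, starting from $\norm{(u_0)_L}_{L^2}$. We have proved that $e_M\leq Cc_M^0+C(E)T^{1/4}c_M$, with $C$ independent of $E$. Therefore
\[
 c_M\leq Cc_M^0+C(E)T^{1/4}c_M .
\]
Since $E$ is continuous in $T$, there is $T=T(\norm{u_0}_{H^s})>0$ such that $c_M\leq2Cc_M^0$ for all $M$ and all $n_0$.

\medskip\noindent{\bf Step 4:} Removing the truncation.

Because $\sum M^{2s}(c_M^0)^2<\infty$, the solutions of \eqref{gal} have uniformly small tails in $C([0,T];H^s)$. Their time derivatives are bounded in $H^{s-2}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^s)$. The map $u\mapsto F(u)u_x$ is continuous from $H^s$ to $H^{s'-1}$ for $1/2<s'<s$, so the limit satisfies \eqref{mild}.

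Finally, \eqref{gal} conserves $\int|u_x|^2+\frac1{\sigma+1}\operatorname{Im}\int|u|^{2\sigma}\bar uu_x$; see \cite[Section 3]{AS}. If $u_0\in H^1$, this and the uniform $L^\infty$ bound give a uniform $H^1$ bound. Theorem \ref{existence} is proved.

\section{Non-uniqueness in $H^s$, $s<2/3$}

Fix $\sigma>1$, $c>0$ and $1/2<s<2/3$, and put $c_0=\sigma(\sigma-1)c^{2\sigma}$. We choose, in this order, a small $\theta\in(0,2/3-s)$, a large $\mu$, a large $R$, and a large integer $j_0$. The integer $J\geq2j_0$ is arbitrary. Implicit constants do not depend on $\mu,R,j_0,J$. The symbol $o(1)$ refers to $j_0\to\infty$ and is uniform in all other indices. Functions are identified with their sequences of Fourier coefficients, and $\norm\cdot$ is the $\ell^2$ norm. ``Even'' and ``odd'' refer to the parity of the frequency.

\medskip\noindent{\bf Step 1:} The data.

Let $\lambda_j=\mu^j$, and let $K_j$ be the least odd integer above $\lambda_j^{2/3}$. Let $N_{j_0}=3^{2^{j_0}}$, and let $N_{j+1}$ be an odd integer nearest to $N_j^2/K_j-N_j$. The frequencies $p_j=N_j+K_{j-1}$ and $b_j=K_j-N_j$ are even, and
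\begin{equation}\label{res}
\begin{gathered}
 p_{j+1}=N_{j+1}+N_j+b_j,\\
 \Omega_j:=p_{j+1}^2-N_{j+1}^2-N_j^2-b_j^2\in[-2K_j,2K_j].
\end{gathered}
\end{equation}
Define amplitudes by $A_{j_0}=N_{j_0}^{-2/3}$ and
\begin{equation}\label{amp}
 c_0N_{j+1}A_jA_{j+1}=\lambda_j .
\end{equation}
Then $\log N_j\sim2^j$ and $|\log(A_jN_j^{2/3})|\leq C_\mu j^2$, so $A_j=N_j^{-2/3+o(1)}$. Let $u=u^J$ be the maximal $H^2$ solution \cite{AS} with data $c(1+v_0^J)$, where
\[
 v_0^J=\sum_{j=j_0}^{J+1}A_j\big(e^{ip_jx}+e^{ib_jx}\big)+2RA_{J+2}e^{iN_Jx}.
\]
The only odd term is the last one, and it vanishes as $J\to\infty$.

Let $r(n)$ be the distance from $n$ to $\{0,\pm N_{j_0},\dots,\pm N_{J+1}\}$. We use the weight
\[
 m(n)=\jb n^{2/3-\theta}\big(1+r(n)\jb n^{-1/3-10\theta}\big)^{1/2+100\theta}.
\]
It equals $(\jb n\,e(n))^{1/2}\jb n^{O(\theta)}$, where $e(n)=\jb n^{1/3}+r(n)$. Directly from the definition, $\norm{mv_0^J}=o(1)$ and
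\begin{equation}\label{weight}
 m(n)\geq r(n)^{1+60\theta},\qquad \sum_{\jb n\sim L}|f_n|\lesssim L^{-1/2+6\theta}\norm{mf}.
\end{equation}
For $j_0\leq j\leq J+1$, let $\cC_j$ be the set where $\big||n|-N_j\big|\leq N_j^{1/2}$, and let $\norm\cdot_j$ be the $\ell^2$ norm on $\cC_j$.

\medskip\noindent{\bf Step 2:} A change of variables.

Let $a_0(t)$ be the mean of $|u|^{2\sigma}$, and define $v$ by $u(t,x+\int_0^ta_0)=c(1+v(t,x))$. Then
\[
 \cL v=-av_x,\qquad a=c^{2\sigma}|1+v|^{2\sigma}-a_0 .
\]
As long as $\norm v_{\ell^1}$ is small, $a$ is a convergent power series.

A \emph{monomial} of degree $d$ is a product $\fm=v_{n_1}^{\iota_1}\cdots v_{n_d}^{\iota_d}$, where $v^+=v$ and $v^-=\bar v$. It has \emph{inputs} $n_i$, \emph{output} $\kappa=\sum\iota_in_i$, and time frequency $\omega=\sum\iota_in_i^2$. Let $\ell_1\geq\ell_2\geq\cdots$ be the sizes $\jb{n_i}$ in decreasing order, with $\ell_i=1$ for $i>d$. A \emph{series} assigns to each $n$ a sum of monomials with output $n$. It has \emph{order} $\varrho$ if its coefficients are at most $C^d\varrho$. In statements about a single monomial, the constants in $\lesssim$, $\sim$ and $\ll$ may contain powers of $d$.

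By the method of majorants, a map $v\mapsto v+B(v)$, with $B$ of order $1$ and degree at least two, has an inverse of the same form. Substituting such a map preserves the orders used below, because an input of size $\ell$ is replaced by a group containing one of size at least $\ell/d$. If $n_1$ is the largest input, then $r(n)\leq r(n_1)+d\ell_2$, and so $m(n)\lesssim m(n_1)\ell_2^{2/5}$. Also, an odd output requires an odd input. For small $v$ it follows that
\begin{equation}\label{B}
 \norm{mB(v)}\lesssim\norm{mv}^2,\qquad\norm{B(v)^{odd}}\lesssim\norm{mv}\norm{v^{odd}}.
\end{equation}

The next lemma is a frequency-dependent form of the gauge transformation of \cite{HO92,Herr}; compare also \cite{PT}.

\begin{lemma}\label{gauge}
There is a change of variables $y=v+B(v)$ as above such that
\begin{equation}\label{yeq}
 \dot y_n+in^2y_n=-i\sum_{0<|n-n'|\leq|\nu|}W_\nu(n-n')y_{n'}+\cE_n,\qquad\nu=\frac{n+n'}2 .
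\end{equation}
Here $\cE$ is a series in $y$ of order $\ell_2$, and $W_\nu$ is a series of order $\min(\jb\nu,\ell_1+\ell_2^2)$ with $W_\nu(-\kappa)=\overline{W_\nu(\kappa)}$. The right side has degree at least two and order $\min(\ell_1,\ell_2+\ell_3^2)$. Each of the monomials
\begin{equation}\label{main}
 y_{b_j}y_{N_j}y_{N_{j+1}},\qquad y_{p_{j+1}}\bar y_{b_j}\bar y_{N_j},\qquad y_{p_{j+1}}\bar y_{b_j}\bar y_{N_{j+1}}
\end{equation}
has total coefficient $-ic_0N_{j+1}+O(N_j)$.
\end{lemma}

\begin{proof}
Write $a=\sum\alpha_\fm\fm e^{i\kappa x}$, where $\kappa\neq0$. Put $\varrho_\fm=|\kappa|+|\omega/\kappa|$. Distinguishing the cases $\ell_1\gg\ell_2$ and $\ell_1\sim\ell_2$ shows that $\varrho_\fm\lesssim\ell_1+\ell_2^2$. Define
\[
 \chi_\nu=\Big(1-\frac{2\varrho_\fm}{\jb\nu}\Big)_+,\qquad
 \Phi^\nu=\sum\frac{\chi_\nu\alpha_\fm}{2i\kappa}\fm e^{i\kappa x},\qquad
 Y^\nu=e^{i\Phi^\nu}v,\qquad y_n=Y^n_n .
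\]
Note that $|\chi_\nu-\chi_{\nu'}|\leq|\nu-\nu'|/\max(\jb\nu,\jb{\nu'})$. Fix $n$, and write $\Phi=\Phi^n$, $Y=Y^n$ and $g=a-2\Phi_x$. Then
\[
 \cL Y=-gY_x+i\Phi_tY+(\Phi_{xx}+i\Phi_x^2+ig\Phi_x)Y .
\]
Take the $n$-th Fourier coefficient, and let $n'=n-\kappa$ be the frequency of $Y$. Every monomial of $\Phi$ has $|\kappa|\leq\jb n/2\leq\jb{n'}$, so the last group has order $\ell_2$.

In $\Phi_t$ substitute $v_t=iv_{xx}-av_x$. The second summand gives coefficients $O(|q/\kappa|)$, where $q$ is the differentiated input. As $|q|$ is at most $|\kappa|$ plus the sum of the other input sizes, this part also has order $\ell_2$. What remains is
\[
 -i\sum_\fm\alpha_\fm\Big[(1-\chi_n)n'+\chi_n\frac\omega{2\kappa}\Big]\fm\,Y^n_{n'} .
\]
The bracket is $O(\jb{n'})$. If $|\kappa|>|\nu|$, then $\jb{n'}\lesssim|\kappa|$, and the term has order $\ell_2$. If $|\kappa|\leq|\nu|$, then $|\kappa|\lesssim|n'|$, so $|\kappa|\lesssim\ell_2$. In this case replace $Y^n_{n'}$ by $y_{n'}$, and replace the bracket by
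\[
 (1-\chi_\nu)\nu+\chi_\nu\frac\omega{2\kappa}=O\big(\min(\jb\nu,\varrho_\fm)\big).
\]
By the Lipschitz bound on $\chi$, both changes have order $|\kappa|$. The new bracket defines $W_\nu$, and it is unchanged when $\fm$ is conjugated. Expressing $v$ in terms of $y$ gives \eqref{yeq}.

The monomial $v_{b_j}v_{N_j}$ has total coefficient $c_0$ in $a$, and $\omega/2\kappa=N_{j+1}+O(K_j)$ by \eqref{res}. The linear terms of $a$ contribute only $O(K_j)$ to the coefficients of $W_\nu(\pm K_j)$. This gives the first two coefficients in \eqref{main}.

For the third, write $v=y+B_2(y)+B_3(y)+\cdots$. Let $\mathcal N_d$ and $\tilde{\mathcal N}_d$ be the terms of degree $d$ in the equations for $v$ and $y$. On the monomial in question,
\[
 \tilde{\mathcal N}_3=\mathcal N_3+\mathcal N_2'[B_2]-B_2'[\tilde{\mathcal N}_2]+O(\Omega_j).
\]
The term $-\frac{c_0}2\bar v^2v_x$ of $\mathcal N_3$ gives $-ic_0p_{j+1}$. The monomials of $B_2$ have the form $y_q^\pm y_{q'}$, with coefficient $O(1/|q|)$. So the second term is $O(N_{j+1}/N_j)$. In the third, $\tilde{\mathcal N}_2$ has coefficient $O(N_j)$ unless it joins the two highest inputs. In that case $\bar y_{b_j}$, being conjugated, is the factor $y_q^\pm$, and we again get $O(N_{j+1}/N_j)$.
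\end{proof}

\noindent{\bf Step 3:} Multilinear estimates.

From now on $y_n$ stands for $e^{in^2t}y_n$. Each monomial of \eqref{yeq} then carries the factor $e^{i\Omega t}$, where $\Omega=n^2-\omega$.

The \emph{entries} of a monomial are its inputs, with their signs, and its output, with the minus sign. Let their sizes be $M=M_1\geq M_2\geq\cdots$, and put $L=M_3$. The two largest are the \emph{top} entries, and $\kappa$ now denotes their signed sum. A quadratic monomial is given a third input equal to $1$, at frequency zero. Since the signed sum of all entries vanishes, $M_2\gtrsim M$, and
\begin{equation}\label{geom}
 L\ll M\ \Rightarrow\ |\Omega|\geq M|\kappa|-dL^2,\qquad\quad M_4\ll L\ \Rightarrow\ |\Omega|\gtrsim ML .
\end{equation}
These follow by factoring a difference of two squares, and from $(p+q)^2-p^2-q^2=2pq$; equal signs give $|\Omega|\gtrsim M^2$. Call a monomial \emph{resonant} if $|\Omega|\leq M/10$. A resonant monomial has $M_4\gtrsim L$. If also $L\ll M$, its top entries have opposite signs, and
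\begin{equation}\label{geom2}
 \kappa=0\qquad\text{or}\qquad1\leq|\kappa|\lesssim L^2/M .
\end{equation}

Monomials with $M$ bounded or with $d>\log M$ are harmless, since any fixed power of $M$ is then absorbed by $C^d$. We exclude them from the next two definitions and from the case analyses.

Collect the resonant monomials of $\cE$ with $L\leq M^{0.4}$ whose output is a top entry. By \eqref{geom2}, their sum has the form $\Gamma_ny_n$. Next, collect the resonant monomials of the $W$ term with $L\leq M^{0.8}$ whose top entries are $n,n'$. Their sum has the form $\sum\cW_{nn'}y_{n'}$, and the matrix $\cW(t)$ is skew-adjoint. Thus
\begin{equation}\label{split}
 \dot y=\Gamma y+\cW y+\cR ,
\end{equation}
where $\cR$ contains all other monomials. Write $\cW=\cW^e+\cW^o$ according to the parity of $n-n'$.

For a weight $m'$ and an interval $I$, define
\[
 \norm f_{X(m',I)}=\sup_{t\in I}\norm{m'f(t)}+\sup_{t\neq t'\in I}\Big\Vert\frac{m'(n)\,(f_n(t)-f_n(t'))}{|t-t'|^{1/2}+|t-t'|\jb n^{2/5}}\Big\Vert .
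\]
In the rest of this step we assume that $\norm y_{X(m,[0,T])}\leq\varepsilon$, where $\varepsilon$ is small and $T\leq1$, and that $I\subset[0,T]$.

\begin{lemma}\label{pot}
We have $|\Gamma_n|\lesssim\varepsilon$, $\norm{m\cW m^{-1}-\cW}_{\ell^2\to\ell^2}\lesssim\varepsilon$, and
\[
 \sum_{n'}|\cW_{nn'}|\lesssim\varepsilon\jb n^{2/5},\qquad\sum_{n'}|n-n'||\cW_{nn'}|\lesssim\varepsilon\jb n^{3/5}.
\]
If $n\in\cC_j$, then $\sum_{n'}|\cW^e_{nn'}|\lesssim N_j^{-\theta}$.
\end{lemma}

\begin{proof}
The inputs of $\Gamma_n$ have signed sum zero, so the two largest are comparable. The coefficient is therefore absorbed by two $H^{1/2}$ norms.

In $\cW$, fix $n$ and all inputs of $W$ but one. Each unit increase of the last input changes $\Omega$ by $\sim M$, in a fixed direction, so this input takes $O(1)$ values. Hence a row sum is bounded by $C^dM$ times the $\ell^2$ norms of any two inputs of $W$ and the $\ell^1$ norms of the others. Two inputs have size $\sim L\gtrsim M^{1/2}$, so the row sum is $\lesssim\varepsilon M^{1/3+2\theta}$.

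With the additional factor $|n-n'|\lesssim L^2/M$, the bound becomes the sum of $L^2\norm{y_L}^2$ over dyadic $L\leq M^{0.8}$, where $y_L$ is the dyadic projection. This is $\lesssim\varepsilon M^{3/5}$. If $r(n)\leq|n|/4$, then $M\sim N_j$ for some $j$, and the only $N_i$ below $M^{0.9}$ are those with $N_i\leq M^{1/2+o(1)}$. By \eqref{weight}, the bound then improves to $C\varepsilon M^{1/3+2\theta}$. Since
\[
 |m(n)/m(n')-1|\lesssim|n-n'|/(M^{1/3+10\theta}+r(n')),
\]
Schur's test gives the commutator bound.

Finally let $n\in\cC_j$. Call an input of $W$ large if its size exceeds $L^{1-\theta}$. The signed sum of the large inputs is $\lesssim L^{1-\theta}$. With four or more large inputs, the row sum is $\lesssim ML^{-7/3+C\theta}$. If there are exactly three, one of them has $r\geq L^{1-\theta}/10$, because three numbers close to $\pm N_i$ cannot have a small sum. The row sum is then $\lesssim ML^{-13/6+C\theta}$.

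Suppose there are exactly two. If one has $r\geq L^{1-\theta/2}$, then both have $r\geq L^{1-\theta}$, and \eqref{weight} gives the bound $ML^{-2-100\theta}$. All these bounds suffice, as $L\gtrsim M^{1/2}$. Otherwise both inputs lie within $L^{1-\theta/2}$ of $\pm N_{j-1}$. Dividing the inequality $|\Omega|\leq M/10$ by $2N_j$ then shows that $|n-n'|$ is $0$ or $K_{j-1}$. Neither value occurs in $\cW^e$.
\end{proof}

To estimate the other terms, we pair them with a test sequence $f(t)$ and split them into blocks. In a block we fix the degree, the signs, the dyadic size $\Lambda$ of $\jb\Omega$, and the positions and dyadic sizes of a bounded number of entries. There are at most $C^d(\log M)^C$ blocks for given $d$ and dyadic $M$. We write $A\lessapprox B$ for $A\leq C^dM^{C\theta}B$. The factors $\varepsilon$ carried by the inputs are suppressed; they make the sum over $d$ converge.

For any function $Z$, take points $t_i$ which divide $I$ into steps of length $1/\Lambda$. Freezing $Z$ on each step and summing by parts gives, for $|I|\geq1/\Lambda$,
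\begin{equation}\label{osc}
 \Big|\int_Ie^{i\Omega t}Z\,dt\Big|\lesssim\frac1\Lambda\Big(|Z(t_0)|+\sum_i|Z(t_{i+1})-Z(t_i)|\Big)+\sum_i\int_{t_i}^{t_{i+1}}|Z-Z(t_i)|\,dt .
\end{equation}
Apply this to the product of the entries, and use the trivial bound if $|I|<1/\Lambda$. The time integral of a block is then bounded by its fixed-time bound, taken with absolute values and $X$ norms, multiplied by
\[
 |I|^{1/2}G,\qquad G=\min\big(1,\Lambda^{-1/2}+M^{2/5}/\Lambda\big).
\]
Note that $\Lambda^{1/2}G\lesssim M^{1/5}$. As only absolute values are used, the same bounds hold for any subset of a block.

Now \emph{mark} one input of each monomial. The marked input and the output are called \emph{rough}, and are measured in unweighted $\ell^2$. The other inputs are called \emph{smooth}. Let $Q_1\geq Q_2$ be the two largest smooth sizes, so that $Q_1\geq L$ and $Q_2\geq M_4$. The coefficient $\mathsf c$ satisfies $|\mathsf c|\lessapprox\min(M,Q_1+Q_2^2)$, and $|\mathsf c|\lessapprox Q_1$ in $\cE$.

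Let $S$ be the fixed-time bound for a block with unit coefficients and normalized rough entries. A smooth input of size $Q$ has $\ell^2$ norm $\lessapprox Q^{-2/3}$ and $\ell^1$ norm $\lessapprox Q^{-1/2}$. Young's inequality and Corollary \ref{count} give
\begin{align}
 S&\lessapprox(Q_1Q_2)^{-1/2},& S&\lessapprox L^{1/2}Q_1^{-2/3},\label{S12}\\
 S&\lessapprox\Lambda^{1/2}(Q_1Q_2)^{-2/3},& S&\lessapprox(1+\Lambda/M)(Q_1Q_2)^{-2/3}\quad\text{if }L\ll M.\label{S34}
\end{align}
In the second bound, the smallest of the two rough entries and the largest smooth entry is placed in $\ell^1$. In the last, each top entry is paired with a lower one.

\begin{lemma}\label{block}
We have $|\mathsf c|SG\lessapprox M^{-1/40}$, except possibly in two cases:
\begin{enumerate}
\item[(E1)] the monomials belong to $\Gamma y$ or $\cW y$, and both top entries are rough;
\item[(E2)] they are resonant, $L\leq M^{0.55}$, and exactly one top entry is rough.
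\end{enumerate}
\end{lemma}

\begin{proof}
First suppose the block is not resonant. Then $G\sim\Lambda^{-1/2}\lesssim M^{-1/2}$, and $|\mathsf c|\lessapprox Q_1+\min(M,Q_2^2)$. By \eqref{geom}, $\Lambda Q_2\gtrsim ML$. For the summand $Q_1$, the bounds \eqref{S12} therefore give $L^{-1/2}$ and $M^{-1/6}L^{1/2}$, whose geometric mean is $M^{-1/12}$. The other summand is at most $M^{3/4}Q_2^{1/2}$, so the first bound in \eqref{S12} gives $M^{-1/20}$ if $Q_1\geq M^{0.6}$. If $Q_1<M^{0.6}$, the geometric mean of that bound and the last one in \eqref{S34} gives
\[
 \min(M,Q_2^2)\,Q_2^{-7/6}M^{-1/2}\leq M^{-1/12}.
\]

Now suppose the block is resonant, so that $Q_2\gtrsim L$. If $L\geq M^{0.95}$, the first bound in \eqref{S34} gives $M^{6/5}L^{-4/3}\leq M^{-1/15}$. Otherwise the second gives $|\mathsf c|(Q_1Q_2)^{-2/3}G$. If both top entries are smooth, this is $\lessapprox M^{-1/3}$. If both are rough, it is $\lessapprox L^{-1/3}$ for $\cE$ and $\lessapprox ML^{-4/3}$ for the $W$ term, which suffices outside (E1). If exactly one is rough, it is
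\begin{equation}\label{E2}
 \lessapprox M^{1/3}L^{-2/3}G,
\end{equation}
which suffices outside (E2).
\end{proof}

\begin{lemma}\label{rem}
With $\gamma=1/100$,
\[
 \Big|\int_I(\cR,f)\,dt\Big|\lesssim\varepsilon^2|I|^{1/2}\norm f_{X(\jb n^{-\gamma}/m,\,I)} .
\]
\end{lemma}

\begin{proof}
First take the resonant monomials with $L\leq M^{0.55}$ whose top entries are both inputs. Mark the third largest input $n_*$, whose size is $\gtrsim\jb n$. Both top entries are then smooth, so we gain $M^{-1/3}$. This suffices, since $m(n)/m(n_*)\lessapprox L^{1/3}$.

Among the other monomials, take those with an input $n_*$ such that $m(n_*)\geq M^{-1/100}m(n)$, and mark it. Case (E2) cannot occur, since there $m(n_*)\lessapprox M^{0.55}$ and $M^{2/3}\lessapprox m(n)$. Lemma \ref{block} applies, and $1/40>1/100+\gamma$.

For the remaining monomials, put $U=\jb ne(n)/M$, and fix its dyadic size. Then $m(n)\lessapprox(MU)^{1/2}$, and every input satisfies $\jb{n_i}e(n_i)\leq M^{-1/60}MU$. In particular $U\gtrsim M^{1/3+1/60}$, so $r(n)\sim e(n)\geq U$. Call an input large if its size exceeds $M^{-1/150}(MU)^{1/2}$. The largest input is large. A large input has $e(n_i)\ll\jb{n_i}$ and size above $M^{0.6}$. It therefore lies within $M^{-1/70}U$ of $\pm N_j$, for the unique $j$ with $N_j\sim M$.

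Suppose there are at least three large inputs and $\ell_4\geq M^{-1/70}U$. Corollary \ref{count} then gives the weighted bound
\[
 (MU)^{1/2}\cdot M\cdot M^{1/5}\cdot M^{-2}\ell_4^{-1/2}\leq M^{-1/4}.
\]

In all other cases $\Lambda\gtrsim MU$. With one large input, $|\kappa|\gtrsim U$, and the first part of \eqref{geom} applies. With two, $\ell_3\ll\jb n$, and the second part applies. With three, $n$ is within $o(U)$ of $\pm N_j$ or $\pm3N_j$. The former contradicts $r(n)\gtrsim U$, and the latter gives $|\Omega|\geq5N_j^2$.

Now $|\mathsf c|\lessapprox(\ell_1\ell_2\ell_3)^{1/2}$. Placing the largest input in $\ell^2$ and the others in $\ell^1$ gives the weighted bound $(MU)^{1/2}\Lambda^{-1/2}M^{-1/6}\lesssim M^{-1/6}$.
\end{proof}

Let $w$ be the odd part of $y$. It satisfies
\begin{equation}\label{weq}
 \dot w=\Gamma w+\cW^ew+(\cW^oy)^{odd}+\cR^{odd}.
\end{equation}

\begin{lemma}\label{odd}
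We have $\cW^oy+\cR^{odd}=\cR'+\sum_{j=j_0}^J\cK_j$, where
\begin{gather}
 \Big|\int_I(\cR',f)\,dt\Big|\lesssim\varepsilon|I|^{1/2}\norm w_{X(1,I)}\norm f_{X(1,I)},\notag\\
 |(\cK_j,f)|\lesssim N_{j+1}\norm y_j\norm y_{j+1}\big(\norm w_j\norm f_{j+1}+\norm w_{j+1}\norm f_j\big).\label{crit}
\end{gather}
The monomials of $\cK_j$ have $|\kappa|=K_j$ and $|\Omega|\leq M^{0.45}$. Their top entries lie within $2M^{0.4}$ of $\pm N_{j+1}$, and the next two, called the middle entries, lie in $\cC_j$. Each of these pairs has exactly one smooth entry. The terms of degree at least four satisfy \eqref{crit} with an additional factor $\varepsilon$.
\end{lemma}

\begin{proof}
In $\cW^oy$, mark an odd input of $W$. In $\cR^{odd}$, mark an odd input, avoiding (E2) when possible. It is possible if $\kappa=0$: either the output is a top entry and we mark the other top entry, or there is an odd input outside the top pair. By Lemma \ref{block} and \eqref{geom2}, we are left with case (E2) and $L\gtrsim M^{1/2}$. There \eqref{E2} is $\lessapprox1$.

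This bound improves to $M^{-1/40}$ in each of the following cases:
\begin{itemize}
\item $|\Omega|>M^{0.45}$;
\item the smooth top entry has $r\geq M^{0.4}$;
\item the second smooth entry has $r\geq M^{1/4}$;
\item a third smooth entry has size at least $M^{0.05}$.
\end{itemize}
Put all the terms estimated so far into $\cR'$.

In the remaining monomials, the smooth top entry is close to some $\pm N_{j+1}$, and the second smooth entry must then be close to $\pm N_j$. As $|\kappa|\lesssim M^{0.1}$, the rough entries are located as stated. The top pair contributes $\pm2N_{j+1}\kappa+O(M^{0.6})$ to $\Omega$. The other entries contribute $0$ or $\pm2N_j^2$, up to $O(M^{0.8})$. Since $\kappa\neq0$, this forces $|\kappa|=K_j$. Applying Cauchy--Schwarz separately to the top pair and the middle pair gives \eqref{crit}.
\end{proof}

\noindent{\bf Step 4:} Uniform bounds and a reduced system.

Pair \eqref{split} with $m^2y$ to estimate $\norm{my}^2$, and with time-independent sequences to estimate increments. Lemmas \ref{pot} and \ref{rem}, together with the skew-adjointness of $\cW$, show that $\varepsilon(T)=\norm y_{X(m,[0,T])}$ satisfies
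\[
 \varepsilon(T)\leq\norm{my(0)}+C\varepsilon(T)^{3/2}
\]
as long as it is small. Since $y\in C_tH^2\cap C_t^1H^1\subset C_t^{3/4}H^{5/4}$, the function $\varepsilon(T)$ is continuous, and it starts from $\norm{my(0)}=o(1)$. Hence $\varepsilon(T)=o(1)$.

By \cite[Theorem 1.1]{HOV}, an $H^2$ solution with a finite maximal time of existence has unbounded $H^1$ norm. But $\jb n\leq C_Jm(n)$. So $u^J$ exists on $[0,1]$, and
\begin{equation}\label{apriori}
 \norm y_{X(m,[0,1])}=o(1).
\end{equation}

We record some finer consequences. At $t=0$, the part of $B(v)$ in $|n|\geq N_j/2$ has norm $o(A_j)$, since a monomial of degree $d$ there has an input of size at least $N_j/2d$. Pair \eqref{split} with $\varphi^2y$, where $\varphi$ is a Lipschitz cutoff at scale $N_j$ around $N_j$ or $-N_j$. The terms $\cW y$ and $\cR$ contribute $O(N_j^{-\gamma-4/3+2\theta})=o(A_j^2)$. Hence, on $[0,1]$,
\begin{equation}\label{mass}
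 \sum_{|n\mp N_j|\leq N_j/4}|y_n|^2\leq(1+o(1))A_j^2 .
\end{equation}
By \eqref{amp}, the factor $N_{j+1}\norm y_j\norm y_{j+1}$ in \eqref{crit} is therefore $O(\lambda_j)$. Taking increments in \eqref{weq} now gives
\[
 \norm w_{X(1,I)}\lesssim w_I:=\sup_I\norm w .
\]

Write $[f]_I$ for the increment of $f$ over $I$. For $n\in\cC_j$, Lemmas \ref{pot}, \ref{rem} and \ref{odd} give
\begin{align}
 |[y_n]_I|&\lesssim(|I|^{1/2}+\lambda_j|I|)w_I&&(n\text{ odd}),\label{oddmode}\\
 \Big|[y_n]_I-\int_I(\cK_{j-1})_n\Big|&\lesssim|I|^{1/2}w_I+\big(o(|I|)+N_j^{-\gamma/2}|I|^{1/2}\big)A_j&&(n\text{ even}),\label{evenmode}
\end{align}
where $\cK_{j_0-1}=0$ and $|(\cK_{j-1})_n|\lesssim\lambda_j\norm w$. Since $R\lambda_jA_{j+1}=o(A_j)$, we conclude that
\begin{equation}\label{pure}
 \norm w\leq3RA_{j+1}\text{ on }[0,t]\quad\Longrightarrow\quad y_{p_j},\,y_{b_j}=(1+o(1))A_j\text{ on }[0,t].
\end{equation}
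In that case, by \eqref{mass}, the other modes in $\cC_j$ have norm $o(A_j)$.

Define phases by $\phi_{j_0}=0$ and $\phi_j+\phi_{j+1}=\Omega_jt+\pi/2$, so that $|\dot\phi_j|\lesssim K_j$. Put $\zeta_j=e^{i\phi_j}y_{N_j}$, and $\zeta_j=0$ for $j<j_0$. For $2j_0\leq k\leq J$, introduce the rescaled quantities
\[
 \tau=\lambda_kt,\qquad P=\frac{y_{p_{k+1}}}{A_{k+1}},\qquad\delta=\frac{\norm w}{A_{k+1}},\qquad
 \xi=\frac{(\bar\zeta_{k+1},\zeta_k,\bar\zeta_{k-1},\zeta_{k-2},\dots)}{A_{k+1}},
\]
with $\xi=(\xi_0,\xi_1,\dots)$. Put $a_k=A_{k+2}/A_{k+1}$ and $\rho=(1-|P|^2-|\xi_0|^2)_+^{1/2}$. Let $\sJ(P)$ be the Hermitian tridiagonal matrix with zero diagonal, $\sJ_{10}=P$, and $\sJ_{i+1,i}=\mu^{-i}$ for $i\geq1$.

\begin{lemma}\label{reduce}
Suppose $\delta\leq3R$ from time zero to the end of a $\tau$-interval $I$ with $|I|\leq1$. Let $\delta_I,\rho_I$ be the suprema of $\delta,\rho$ on $I$, and let $E_I=o(\delta_I)+\mu a_k+|I|\rho_I\delta_I$. Then
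\begin{align*}
 [P]_I&=-\int_I\bar\xi_0\xi_1\,d\tau+o(\delta_I+\lambda_k^{-1}),\\
 [\xi]_I&=\int_I\sJ(P)\xi\,d\tau+O_{\ell^2}(E_I),\\
 [\delta^2]_I&=2\int_I(\sJ(P)\xi,\xi)\,d\tau+O(\delta_IE_I).
\end{align*}
The term containing $\rho_I$ is absent from the equation for $\xi_0$.
\end{lemma}

\begin{proof}
For $P$, use \eqref{evenmode}. For $\xi$, pair \eqref{weq} with constant sequences supported on $\{N_{j_0},\dots,N_{k+1}\}$. For $\delta^2$, pair it with $w$.

The interval has length at most $1/\lambda_k$ in the original time. So $\Gamma$, $\cR'$ and the phases produce relative errors $o(1)$. The term $\cW^ew$ drops out of the equation for $\delta^2$, and is negligible in that for $\xi$ by Lemma \ref{pot}. By \eqref{crit} and \eqref{mass}, the $\cK_j$ with $j>k$ contribute $O(\mu a_k)$ to $[\xi]_I$ and $O(\mu a_k\delta_I)$ to $[\delta^2]_I$.

Let $j\leq k$. By \eqref{crit} and \eqref{pure}, up to a relative error $o(\lambda_j/\lambda_k)$ we may keep only the cubic terms of $\cK_j$ whose smooth middle entry is $p_j$ or $b_j$. The two middle entries then have the same sign, and their frequencies add up to $\pm K_j$. This leaves four pairs. The bound on $\Omega$ requires the sum of their squares to be $2N_j^2-2N_jK_j+O(M^{0.45})$. The pair $(b_j,N_j)$ satisfies this, and the other three miss by more than $N_j$. So the middle pair is $(b_j,N_j)$. The top pair is $(n,n+K_j)$ with $n>0$, and
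\[
 |\Omega|=|\Omega_j+2K_j(n-N_{j+1})|.
\]

The value $n=N_{j+1}$ gives the monomials \eqref{main}. By Lemma \ref{gauge}, \eqref{amp}, \eqref{pure} and the choice of the phases, they produce the stated integrals.

For $n=N_{j+1}\pm K_j$ we have $|\Omega|\sim K_j^2\sim\lambda_j^{4/3}$. Apply \eqref{osc}, estimating the increments of the entries by \eqref{oddmode} and \eqref{evenmode}. The relative contribution is at most $C_{\mu,R}\lambda_j^{-1/3}$, whose sum over $j$ is $o(1)$.

For all other $n$, neither top entry is $N_{j+1}$ or $p_{j+1}$, so these terms do not occur in the equations for $P$ and $\xi_0$. By \eqref{mass} and \eqref{pure}, their smooth top entries have norm $o(A_{j+1})$ if $j<k$, and at most $(\rho+o(1))A_{k+1}$ if $j=k$. This gives the remaining error.
\end{proof}

\noindent{\bf Step 5:} The cascade.

We first study the exact reduced system
\begin{equation}\label{ode}
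 \xi'=\sJ(P)\xi,\qquad P'=-\bar\xi_0\xi_1 .
\end{equation}
It conserves $|P|^2+|\xi_0|^2$ and $\sum(-1)^i|\xi_i|^2$. In particular $P$ is bounded, so solutions are global.

\begin{lemma}\label{ancient}
Let $\mu$ be large. Suppose $(\xi,P)$ solves \eqref{ode}, $\xi\neq0$, and $\norm\xi+|P-1|=O(2^\tau)$ as $\tau\to-\infty$. Then $\norm\xi\to\infty$ as $\tau\to\infty$, and $|\xi_1+\xi_2|\geq\norm\xi/\sqrt2$ for all $\tau$.
\end{lemma}

\begin{proof}
The matrix $\sJ=\sJ(1)$ is within $2/\mu$ of a rank two matrix with eigenvalues $\pm1$. So it has a simple eigenvalue $\nu_0$ close to $1$, with a real eigenvector $\mathbf e$ close to $(1,1,0,\dots)$, and the rest of its spectrum lies below $2/\mu$. The equation for $P$ gives $P-1=O(4^\tau)$. Hence, for some $\beta\in\mathbb C$,
\[
 \xi(\tau)=\beta e^{\nu_0\tau}\mathbf e+\int_{-\infty}^\tau e^{(\tau-\tau')\sJ}(\sJ(P)-\sJ)\xi\,d\tau'=\beta e^{\nu_0\tau}\mathbf e+O(8^\tau).
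\]
Indeed, $\xi$ minus the integral solves the linear system and is $O(2^\tau)$. If two solutions with the same $\beta$ differ by at most $C_18^\tau$ near $-\infty$, this formula and the equation for $P$ improve the bound to $CC_132^\tau$. So $\beta$ determines the solution, and $\beta\neq0$. Multiplying $\xi$ by a constant phase, we may assume $\beta>0$. The conjugate solution then has the same $\beta$, so the solution is real.

Let $Y=(\sum_{i\geq3}\xi_i^2)^{1/2}$, and consider the conditions
\[
 \xi_1>0,\qquad\xi_2>0,\qquad Y<\xi_2/2 .
\]
The eigenvalue equation shows that $\mathbf e$ satisfies them, so they hold near $-\infty$. While they hold, the second conservation law gives $\xi_1^2\geq\xi_0^2+\frac34\xi_2^2$. Therefore
\[
 \xi_2'=\mu^{-1}\xi_1+\mu^{-2}\xi_3\geq\frac{\xi_2}{2\mu},\qquad Y'\leq\mu^{-2}\xi_2+2\mu^{-3}Y<\frac{\xi_2'}2 .
\]
So the conditions persist, and $\xi_2\to\infty$. Finally, $\norm\xi^2\leq2\xi_1^2+\frac54\xi_2^2\leq2(\xi_1+\xi_2)^2$.
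\end{proof}

Say that stage $k$ \emph{begins} at time $t$ if
\[
 \sup_{[0,t]}\norm w\leq3RA_{k+2},\qquad\norm{w(t)}\geq RA_{k+2},\qquad|\zeta_k+\bar\zeta_{k+1}|(t)\geq\tfrac12\norm{w(t)}.
\]
By \eqref{B}, stage $J$ begins at time zero.

\begin{lemma}\label{stage}
If $2j_0\leq k\leq J$ and stage $k$ begins at a time $t\leq1/2$, then stage $k-1$ begins before time $t+C(2/\mu)^k$.
\end{lemma}

\begin{proof}
We use the rescaled variables, and put $q=\xi_0+\xi_1$. Initially $P=1+o(1)$, by \eqref{pure}.

\emph{Growth.} We advance in unit steps, as long as $\delta\leq1/R$ at the start of the step. We claim that each step preserves the inequality $|q|\geq\delta/2$ and multiplies $|q|$ by at least $5/2$, while $\delta$ at most triples during the step.

Assume this for the earlier steps. Let $q_0,\delta_0$ be the values at the start $\tau_0$ of the current step. Since $|q|\leq\sqrt2\delta$, we have $\delta_0\geq Ra_k/3$. As long as $\delta\leq3\delta_0$, summing the equation for $P$ over the steps gives
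\begin{equation}\label{pump}
 |P-1|\lesssim\delta_0+o(1),
\end{equation}
and hence $\rho\lesssim R^{-1/2}+o(1)$. Put $\eta=\mu^{-1}+\mu R^{-1}+R^{-1/2}+o(1)$. Since $4\operatorname{Re}(\xi_0\bar\xi_1)\leq|q|^2$, Lemma \ref{reduce} gives, for $0\leq h\leq1$,
\begin{gather*}
 q(\tau_0+h)=e^hq_0+O(\eta\delta_0),\\
 \delta(\tau_0+h)^2\leq\delta_0^2+\tfrac12(e^2-1)|q_0|^2+O(\eta\delta_0^2).
\end{gather*}
Our order of choices makes $\eta$ as small as we wish. As $\frac12(e^2-1)<3.2$ and $\delta_0^2/4\leq|q_0|^2\leq2\delta_0^2$, the claim follows by continuity.

Thus $\delta$ enters $[1/R,3/R]$ after a number of steps comparable to $\log(1/a_k)\sim2^k$. Move the origin of $\tau$ to that moment. On the preceding steps, $\delta\lesssim2^\tau$, and $|P-1|\lesssim2^\tau+o(1)$ by \eqref{pump}.

\emph{Saturation.} We claim that, for large $j_0$, $\delta$ reaches $2R$ before $\tau=j_0$, and that $|\xi_1+\xi_2|\geq\delta/2$ when it first does so. Stage $k-1$ then begins at that moment, which proves the lemma.

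Suppose the claim fails along a sequence with $j_0\to\infty$, where $k$ and $J$ may vary. Stop all functions when $\delta=2R$ or $\tau=j_0$. By Lemma \ref{reduce}, the increments of $P$, $\xi$ and $\delta^2$ are at most $C_R|I|+o(1)$. So along a subsequence the stopping times converge to some $\tau_1\leq\infty$, and $P$, $\delta$ and each $\xi_i$ converge locally uniformly on $\R$. As $\sJ(P)$ is compact, the integrals in Lemma \ref{reduce} converge too.

The limit satisfies $\norm\xi\leq\delta$, $\delta(0)\geq1/R$, and $\delta+|P-1|=O(2^\tau)$ at $-\infty$. On $(-\infty,\tau_1)$ it obeys the equations for $P$ and $\xi_0$ in \eqref{ode}. Hence $|P|^2+|\xi_0|^2=1$, which means that $\rho\to0$. It follows that the limit obeys all of \eqref{ode}, and that $\delta^2-\norm\xi^2$ is constant, hence zero. Lemma \ref{ancient} now shows that $\tau_1<\infty$, so $\delta(\tau_1)=2R$, and that $|\xi_1+\xi_2|\geq\delta/\sqrt2$ at $\tau_1$. The claim therefore holds far enough along the subsequence, which is a contradiction.
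\end{proof}

\noindent{\bf Step 6:} The limit $J\to\infty$.

Apply Lemma \ref{stage} for $k=J,J-1,\dots,2j_0$. The total time used is $o(1)$. By \eqref{B}, for each such $k$ there is a time $t_k^J\leq C(2/\mu)^k$ at which
\begin{equation}\label{lower}
 \norm{u^J(t_k^J)^{odd}}\gtrsim A_{k+1}.
\end{equation}
Here we used that translations preserve the norm of the odd part.

By \eqref{apriori} and \eqref{B}, the $u^J$ are bounded in $L^\infty(0,1;H^{2/3-\theta})$, and so their time derivatives are bounded in $H^{-2}$. As $s<2/3-\theta$, a subsequence converges in $C([0,1];H^s)$. Its limit $u$ is a mild solution with data
\[
 u_0=c+c\sum_{j\geq j_0}A_j\big(e^{ip_jx}+e^{ib_jx}\big).
\]
This function is $\pi$-periodic, and it tends to $c$ in $H^s$ as $j_0\to\infty$. Hence $u(t,x+\pi)$ is a mild solution with the same data, and it is the limit of the translates $u^J(t,x+\pi)$. The difference of the two solutions is $2u^{odd}$. By \eqref{lower}, it does not vanish identically on $[0,C(2/\mu)^k]$ for any $k\geq2j_0$. Theorem \ref{nonunique} is proved.

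\section{Discussion}

For $\sigma>1$, existence and uniqueness for \eqref{gdnls} have different thresholds on the circle. Solutions exist for every $s>1/2$, while uniqueness requires $s\geq2/3$.

\subsection{Comments on the two solutions}
Both solutions in Theorem \ref{nonunique} are strong limits of $H^2$ solutions. So both conserve mass and momentum, and neither these conservation laws nor approximation by smooth data can select one of them. The construction does not use any lack of smoothness of $|z|^{2\sigma}$: the solutions stay close to a nonzero constant, and the theorem applies to $|u|^4u_x$. The coupling constant $c_0$ vanishes at $\sigma=1$, in agreement with \cite{Herr}.

\subsection{The range of $s$}
By \eqref{amp}, growth rates $\lambda_j\to\infty$ are incompatible with $u_0\in H^{2/3}$, so our construction ends exactly at that exponent. We have not addressed uniqueness for $s\geq2/3$, or existence for $s\leq1/2$, where $H^s$ contains unbounded functions.

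\end{document}
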